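\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the second fundamental inequality\\
for backward parabolic It\^o equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dokuchaev's second fundamental inequality for backward stochastic
parabolic equations with the Dirichlet condition is proved, together
with existence and uniqueness, from a deterministic coercivity estimate
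and the Riesz representation theorem. The argument is global in space
and time and needs only the standard coercivity condition.

\smallskip\noindent
{\it Key words and phrases:} backward SPDEs, Dirichlet problem,
regularity, Jacobians, Lions' lemma
\end{abstract}

\section{Introduction}

This paper concerns linear backward stochastic partial differential
equations (SPDEs) of parabolic type in $D\times[0,T]$, where
$D\subseteq\R^n$, with zero values on $\p D$. The unknown is an adapted
pair, consisting of the state $p$ and its diffusion coefficient $\chi$.
The first fundamental inequality estimates $\nabla p$ and $\chi$ in
$L_2$. The second one estimates $\nabla^2p$ and $\nabla\chi$ in $L_2$, up
to the boundary and without weights. It cannot be obtained by
differentiating the equation, because $\nabla p$ does not vanish on
$\p D$. Moreover, the drift contains $\nabla\chi$, which has the same
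order as $\nabla^2p$.

Dokuchaev (2006), Theorem 4.1, proved the second inequality and the
related existence theorem under a strengthened coercivity condition and
an approximation condition on the leading coefficient. His proof uses
duality with forward equations, a decomposition of the solution
operators, a separately proved gradient estimate with an explicit
constant, discretization of the coefficients in time, and weak limits.
Du and Tang (2012), Theorem 3.1, removed the two extra conditions and
allowed leading coefficients that are only uniformly continuous in $x$.
Theirs is the simplest earlier proof known to us. It uses odd reflection,
localization with boundary charts, and the method of continuation. It
also draws on the theory of weak solutions, which Du and Meng (2009)
construct from finite-dimensional backward equations by Galerkin's
method.

The proof given here has two parts.
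\begin{enumerate}
\item Multiply the drift by $\Delta p$ and add the It\^o correction. At
each point, the leading terms form a positive quadratic form plus a
combination of $2\times2$ Jacobians. The integrals of these Jacobians are
of lower order. This treats the variable coefficients, the curved
boundary and the term with $\nabla\chi$ in one computation.
\item Test the equation against forward It\^o processes. By the first
part, the resulting bilinear form is coercive. The Riesz theorem then
gives a solution that already has the required regularity and bound.
\end{enumerate}
Thus the equation is never localized, reflected or deformed into a model
equation, and no approximate solutions are constructed. We use no
existence theorem or estimate for parabolic equations, deterministic or
stochastic, or for backward It\^o equations. The only regularity theorem
that we quote is the textbook one for the Dirichlet Laplacian.

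The statements below are due to the authors named above; our contribution
is the proof. Several of its ideas have earlier sources. Without $\chi$,
the first part is the ``acute angle'' inequality of Sobolevskii (1957)
and Ladyzhenskaya (1958); see also Brezis and Evans (1979). We prove the
version with $\chi$ from the classical fact that a Jacobian is a
divergence. Du and Meng (2009) used coercivity in the scalar product of
$W_2^1$ when $D=\R^n$ and the leading coefficients do not depend on $x$.
The Hilbert space argument in the second part is Lions' form of the
Lax--Milgram lemma (Lions (1961), Chapter III). Testing backward
equations against forward It\^o processes, combined with the Riesz
theorem, is the basis of the transposition method of L\"u and Zhang
(2013). Here the whole differential operator is put into the bilinear
form, so no fixed point argument is needed afterwards.

\section{Definitions}

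\subsection{Spaces of functions and processes}

Let $T>0$, and let $D$ be either $\R^n$ or a bounded domain of class
$C^2$. Put $H^0=L_2(D)$. Let $H^1$ be the closure of $C_0^\infty(D)$ in
$W_2^1(D)$, let $H^2=W_2^2(D)\cap H^1$, and let $H^{-1}$ be the dual of
$H^1$. The symbol $(\cdot,\cdot)$ stands for the scalar product of $H^0$
and for the pairing of $H^{-1}$ with $H^1$ that extends it. We write
$\|\cdot\|_0$ for the $L_2$-norm of a scalar, vector or matrix function,
and
\[
\|u\|_1^2=\|u\|_0^2+\|\nabla u\|_0^2,\qquad
\|u\|_2^2=\|u\|_1^2+\|\nabla^2u\|_0^2 .
\]

Let $w=(w_1,\dots,w_N)$ be a Wiener process with respect to a complete
right-continuous filtration $\F_t$ on a probability space
$(\Omega,\F,\mathbf{P})$. The filtration is assumed to have the
martingale representation property: every $\eta\in L_2(\Omega,\F_T)$ can
be written as
\begin{equation}\label{rep}
\eta=\E\{\eta\,|\,\F_0\}+\int_0^T\gamma_l(t)\,dw_l(t)
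\end{equation}
with progressively measurable square integrable $\gamma_l$. Here and
below, repeated indices are summed, with $l$ running over $1,\dots,N$ and
the spatial indices over $1,\dots,n$.

For $m=-1,0,1,2$, let $X^m$ be the Hilbert space of progressively
measurable elements of $L_2([0,T]\times\Omega;H^m)$. Put
\[
Z_T^m=L_2(\Omega,\F_T;H^m),\qquad \CC^m=C([0,T];Z_T^m).
\]
For $m=1,2$, put $Y^m=X^m\cap\CC^{m-1}$, with the sum of the two norms.
If $p\in X^{-1}\cap\CC^{-1}$, then $p(t)$ is $\F_t$-measurable for every
$t$, because the filtration is right-continuous.

\subsection{The backward equation}

For a function $u$ and a vector function $v=(v_1,\dots,v_N)$, put
\[
F(u,v)=b_{ij}\,\p_i\p_ju+\beta_{lj}\,\p_jv_l
+f_i\,\p_iu+\lambda u+\bar\beta_lv_l ,\qquad \p_i=\p/\p x_i .
\]
In Dokuchaev's notation, this is $\mathcal{A}^*u+\sum_lB_l^*v_l$. The
coefficients are real functions of $(x,t,\omega)$, measurable with
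respect to the product of the Borel and the progressive
$\sigma$-algebras. We write $\beta_l=(\beta_{l1},\dots,\beta_{ln})^\top$.

\begin{condition}\label{c1}
The matrix $b$ is symmetric and, for some $\delta>0$,
\[
y^\top by-\frac12\sum_{l=1}^N(\beta_l^\top y)^2\ge\delta|y|^2
\qquad\text{for all }y\in\R^n\text{ and all }(x,t,\omega).
\]
The functions $|b|$, $|\beta_l|$, $|f|$, $|\lambda|$, $|\bar\beta_l|$ are
bounded by a constant $L$.
\end{condition}

\begin{condition}\label{c2}
For a.e.\ $(t,\omega)$, the functions $b_{ij}$ and $\beta_{lj}$ belong to
$W_\infty^1(D)$, with norms at most $L$.
\end{condition}

Let $\PP=(n,N,D,T,\delta,L)$. Unless stated otherwise, $c$ denotes
positive constants that depend only on $\PP$.

The map $F:H^{m+1}\times(H^m)^N\to H^{m-1}$ is bounded for $m=0,1$,
uniformly in a.e.\ $(t,\omega)$. For $m=0$, its two leading terms act on
$h\in H^1$ as $-(\p_iu,\p_j(b_{ij}h))-(v_l,\p_j(\beta_{lj}h))$. We study
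the problem
\begin{equation}\label{eq}
d_tp+\bigl(F(p,\chi)+\xi\bigr)\,dt=\chi_l\,dw_l(t),\qquad
p|_{t=T}=\Psi,\qquad p|_{x\in\p D}=0 .
\end{equation}

\begin{definition}\label{def}\rm
A pair $(p,\chi)\in Y^1\times(X^0)^N$ is a solution of (\ref{eq}) if,
with $G=F(p,\chi)+\xi$,
\begin{equation}\label{int}
p(t)=\Psi+\int_t^TG(s)\,ds-\int_t^T\chi_l(s)\,dw_l(s)
\quad\text{in }Z_T^{-1},\quad\text{for every }t\in[0,T].
\end{equation}
\end{definition}

\section{Review of the classical facts used}

Besides elementary Hilbert and Sobolev space theory and the spectral
theorem, we use three facts.

\medskip\noindent
{\bf (A) Traces} (Evans (2010), Section 5.5). Let $D$ be bounded, with
outer unit normal $\nu$. Every $g\in W_2^1(D)$ has a trace in
$L_2(\p D)$, and $\int_D\p_jg\,dx=\int_{\p D}\nu_jg\,dS$. The trace is
zero if and only if $g\in H^1$. Since $\p D$ is of class $C^2$, we can
and do extend $\nu$ to a $C^1$ vector field on $\R^n$.

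\medskip\noindent
{\bf (B) The Dirichlet Laplacian} (Evans (2010), Section 6.3.2,
Theorem 4; for $D=\R^n$, use the Fourier transform). For $\mu\ge1$, the
operator
\[
\Lambda=\mu-\Delta
\]
is an isomorphism of $H^2$ onto $H^0$. Hence it is the positive
self-adjoint operator in $H^0$ associated with the form
$\mu(u,h)+(\nabla u,\nabla h)$ on $H^1$, and $\|\Lambda^{m/2}u\|_0$ is an
equivalent norm on $H^m$ for $m=-1,0,1,2$. We denote this norm by
$\tn{u}_m$. In particular,
\[
\tn{u}_0=\|u\|_0,\qquad
\tn{u}_1^2=\mu\|u\|_0^2+\|\nabla u\|_0^2\ge\|u\|_1^2 .
\]

\medskip\noindent
{\bf (C) It\^o's product rule} (Da Prato and Zabczyk (1992), Chapter 4).
Let $dy=a\,dt+\sigma_l\,dw_l$ and $dy'=a'dt+\sigma'_l\,dw_l$ be adapted
processes in a separable Hilbert space $H$, with square integrable
initial values and coefficients. Then, for $0\le t\le T$,
\[
\E(y(T),y'(T))_H-\E(y(t),y'(t))_H
=\E\int_t^T\bigl[(a,y')_H+(y,a')_H+(\sigma_l,\sigma'_l)_H\bigr]ds .
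\]

\section{The main result: existence and the second inequality}

\begin{theorem}\label{main}
Let Conditions \ref{c1} and \ref{c2} hold, and let $\xi\in X^0$ and
$\Psi\in Z_T^1$. Then problem (\ref{eq}) has exactly one solution in
$Y^1\times(X^0)^N$. This solution belongs to $Y^2\times(X^1)^N$, and
\begin{equation}\label{2fe}
\|p\|_{Y^2}+\sum_{l=1}^N\|\chi_l\|_{X^1}
\le c\,\bigl(\|\xi\|_{X^0}+\|\Psi\|_{Z_T^1}\bigr),\qquad c=c(\PP).
\end{equation}
\end{theorem}

\subsubsection*{On the assumptions}

Theorem \ref{main} contains Theorem 4.1 of Dokuchaev (2006). Our two
conditions follow from his standing Conditions 3.1 and 3.2, and his
additional Conditions 4.1 and 4.2 are not needed.

We have made two of his conventions explicit. Property (\ref{rep}) is
used in his proof, although it is not listed as a hypothesis, and his
list of parameters does not mention $N$ or $\sup|\lambda|$. Neither
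convention can be avoided. Indeed, let $D$ be bounded, let $e\in H^2$
satisfy $-\Delta e=\lambda_0e$ and $\|e\|_0=1$, and take
$F(u,v)=\Delta u+\lambda u$, $\xi=0$, $\Psi=\eta e$. If
$\lambda=\lambda_0$, pairing (\ref{int}) at $t=0$ with $e$ gives
(\ref{rep}). If also $\eta=N^{-1/2}\sum_lw_l(T)$, then
$\chi_l=N^{-1/2}e$, so $c$ must depend on $N$. If $\eta=1$ and $\lambda$
is any constant, then $p(t)=\exp((\lambda-\lambda_0)(T-t))\,e$, so $c$
must depend on $\lambda$.

A few more lines extend the proof to the coefficients considered by Du
and Tang (2012).

\begin{theorem}\label{cont}
Let Condition \ref{c1} hold. Suppose that $b_{ij}$ and $\beta_{lj}$ have
a modulus of continuity $\varpi$ in $x$ that does not depend on
$(t,\omega)$. Then, for $\xi\in X^0$ and $\Psi\in Z_T^1$, problem
(\ref{eq}) has exactly one solution in $Y^2\times(X^1)^N$, and
(\ref{2fe}) holds with $c=c(\PP,\varpi)$.
\end{theorem}

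\section{Auxiliary facts}

\subsection{Integrals of Jacobians}

Put $[g,h]_{jk}=\p_jg\,\p_kh-\p_kg\,\p_jh$. We omit the indices $j,k$
when they are fixed.

\begin{lemma}\label{jac}
There is $C=C(n,D)$ such that, for all $a\in W_\infty^1(D)$ and all
indices $j,k,r,s$,
\begin{align}
\Bigl|\int_Da\,[g,h]\,dx\Bigr|
&\le C\|a\|_{W^1_\infty}\|g\|_1\|h\|_0,
&&g\in W_2^1(D),\ h\in H^1,\label{j1}\\
\Bigl|\int_Da\,[\p_ru,\p_su]\,dx\Bigr|
&\le C\|a\|_{W^1_\infty}\|u\|_2\|u\|_1,
&&u\in H^2.\label{j2}
\end{align}
\end{lemma}

{\it Proof.} For smooth $g$ and $h\in C_0^\infty(D)$, we have
$[g,h]=\p_k(h\,\p_jg)-\p_j(h\,\p_kg)$. Integration by parts gives
\begin{equation}\label{cyc}
\int_Da\,[g,h]\,dx=\int_Dh\,[a,g]\,dx .
\end{equation}
By density, this holds for all $g\in W_2^1(D)$ and $h\in H^1$, which
proves (\ref{j1}). If $D=\R^n$, then $\p_su\in H^1$, and (\ref{j2}) is a
special case of (\ref{j1}).

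Let $D$ be bounded. We first check that $\nabla u$ is normal to the
boundary. For $\varphi\in C^\infty(\R^n)$, fact (A) and (\ref{cyc}) with
$a=1$ give
\[
\int_{\p D}\varphi\,(\nu_j\p_ku-\nu_k\p_ju)\,dS
=\int_D[\varphi,u]_{jk}\,dx=0 .
\]
Thus $\nu_j\p_ku=\nu_k\p_ju$ on $\p D$ for all $j,k$. Multiplying by
$\nu_j$ and summing, we get $\p_ku=\nu_k\zeta$ on $\p D$, where
$\zeta=\nu^\top\nabla u\in W_2^1(D)$. By (A), we can therefore write, in
$D$,
\[
\p_ku=\nu_k\zeta+\tau_k,\qquad \tau_k\in H^1,\qquad
\|\zeta\|_m+\|\tau_k\|_m\le C\|u\|_{m+1}\quad(m=0,1).
\]
The bracket is bilinear and antisymmetric, so
\[
[\p_ru,\p_su]=[\p_ru,\tau_s]-[\nu_s\zeta,\tau_r]+[\nu_r\zeta,\nu_s\zeta].
\]
Estimate (\ref{j1}) applies to the first two terms. Since
$[\zeta,\zeta]=0$, the third term equals
\[
\nu_r\zeta\,[\zeta,\nu_s]+\nu_s\zeta\,[\nu_r,\zeta]+\zeta^2[\nu_r,\nu_s],
\]
and its $L_1$-norm is at most $C\|\zeta\|_1\|\zeta\|_0$. This proves
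(\ref{j2}). $\Box$

\subsection{The coercivity estimate}

Put $F_K(u,v)=F(u,v)-Ku$. The case $m=1$ of the next lemma gives
existence and regularity. The case $m=0$ is the usual energy estimate,
and we need it only for uniqueness.

\begin{lemma}\label{coer}
There are $\kappa\in(0,1]$, $\mu\ge1$ and $K\ge0$, depending only on
$\PP$, such that, for $m=0,1$, a.e.\ $(t,\omega)$, and all
$u\in H^{m+1}$, $v\in(H^m)^N$,
\begin{equation}\label{gar}
\tn{v}_m^2-2\bigl(F_K(u,v),\Lambda^mu\bigr)
\ge\kappa\bigl(\|u\|_{m+1}^2+\|v\|_m^2\bigr).
\end{equation}
\end{lemma}

{\it Proof.} Write $F=F(u,v)$ and $S_m^2=\|u\|_{m+1}^2+\|v\|_m^2$. For
$y\in\R^n$ and $z\in\R^N$, put
\[
q(y,z)=2b_{ij}y_iy_j+2\beta_{lj}y_jz_l+|z|^2 .
\]
Condition \ref{c1} gives
$q(y,z)\ge2\delta|y|^2+\sum_l(z_l+\beta_l^\top y)^2$. Since the $\beta_l$
are bounded, there is $\kappa=\kappa(\PP)\in(0,1]$ such that
\begin{equation}\label{q}
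q(y,z)\ge2\kappa\,(|y|^2+|z|^2).
\end{equation}

Let $m=0$. By the definition of $F$ and by (\ref{q}), the left side of
(\ref{gar}) is at least
\[
\int_Dq(\nabla u,v)\,dx-cS_0\|u\|_0+2K\|u\|_0^2
\ge2\kappa S_0^2-cS_0\|u\|_0+2(K-\kappa)\|u\|_0^2 .
\]
This is at least $\kappa S_0^2$ for all large $K$.

Let $m=1$. By the definition of the bracket,
$\Delta u\,\p_jh=\p_j\p_ku\,\p_kh+[\p_ku,h]_{kj}$. Taking $h=\p_iu$ and
$h=v_l$, we obtain the pointwise identity
\begin{equation}\label{key}
\begin{split}
|\nabla v|^2&+2\Delta u\,\bigl(b_{ij}\p_i\p_ju+\beta_{lj}\p_jv_l\bigr)\\
&=\sum_{k=1}^nq(\p_k\nabla u,\p_kv)
+2b_{ij}[\p_ku,\p_iu]_{kj}+2\beta_{lj}[\p_ku,v_l]_{kj}.
\end{split}
\end{equation}
Integrate it over $D$. By (\ref{q}), the first term on the right
contributes at least $2\kappa(S_1^2-S_0^2)$. The integrals of the other
two are at most $cS_1S_0$ in absolute value, by (\ref{j2}) and (\ref{j1})
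respectively; here we use that $v_l\in H^1$. The same bound holds for
$(\Delta u,\,f_i\p_iu+\lambda u+\bar\beta_lv_l)$. Hence, by Young's
inequality,
\begin{equation}\label{mu}
\|\nabla v\|_0^2+2(F,\Delta u)
\ge\tfrac32\kappa S_1^2-\mu\bigl(\|u\|_1^2+\|v\|_0^2\bigr)
\end{equation}
for some $\mu=\mu(\PP)\ge1$. We use this $\mu$ in the definition of
$\Lambda$.

The left side of (\ref{gar}) is the left side of (\ref{mu}) plus
$\mu\|v\|_0^2-2\mu(F,u)+2K\tn{u}_1^2$. Since $\|F\|_0\le cS_1$, it is at
least
\[
\tfrac32\kappa S_1^2-c\mu S_1\|u\|_0+(2K-\mu)\|u\|_1^2 .
\]
This is at least $\kappa S_1^2$ for all large $K$. $\Box$

\medskip
From now on, $\kappa$, $\mu$ and $K$ are fixed as in Lemma \ref{coer}.

\subsection{The energy identity}

The next lemma is a mean square form of the well-known It\^o formula for
the squared norm (see Krylov and Rozovskii (1981)). In this form it has a
short proof.

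\begin{lemma}\label{energy}
Let $m\in\{0,1\}$. Suppose that $p\in X^{m+1}$, $\chi\in(X^m)^N$,
$G\in X^{m-1}$ and $\Psi\in Z_T^m$ satisfy (\ref{int}). Then
$p\in\CC^m$ and, for every $t\in[0,T]$,
\begin{equation}\label{en}
\E\tn{p(t)}_m^2+\E\int_t^T\tn{\chi}_m^2\,ds
=\E\tn{\Psi}_m^2+2\,\E\int_t^T(G,\Lambda^mp)\,ds .
\end{equation}
\end{lemma}

{\it Proof.} Let $\Pi_r$ be the spectral projection of $\Lambda$ for the
interval $[0,r]$. By (B), it extends to a bounded map $H^{-1}\to H^2$. In
each of the norms $\tn{\cdot}_k$, $-1\le k\le2$, it is a contraction and
tends strongly to the identity as $r\to\infty$.

Applying $\Pi_r$ to (\ref{int}), we see that $\Pi_rp$ is an It\^o process
in $H^2$. Thus $\Pi_rp\in\CC^m$, and (C) gives (\ref{en}) for
$\Pi_r(p,\chi,G,\Psi)$. The same is true with $\Pi=\Pi_r-\Pi_{r'}$ in
place of $\Pi_r$. Therefore
\[
\sup_t\E\tn{\Pi p(t)}_m^2
\le\E\tn{\Pi\Psi}_m^2+c\,\|\Pi G\|_{X^{m-1}}\|\Pi p\|_{X^{m+1}},
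\]
and the right side tends to zero as $r,r'\to\infty$ by dominated
convergence. So $\Pi_rp$ converges in $\CC^m$. The limit is $p$, because
$\Pi_rp(t)\to p(t)$ in $Z_T^{-1}$ for every $t$. Letting $r\to\infty$ in
the identity for $\Pi_r(p,\chi,G,\Psi)$ gives (\ref{en}). $\Box$

\section{The proof of Theorem \ref{main}}\label{proof}

Multiplying $p$, $\chi$ and $\xi$ by $e^{K(t-T)}$ turns (\ref{eq}) into
the same problem with $F_K$ in place of $F$. It changes the norms by
factors between $e^{-KT}$ and $1$. So it is enough to treat the problem
with $F_K$. Put $M=\|\xi\|_{X^0}+\|\Psi\|_{Z_T^1}$.

\medskip
{\it Step 1: construction of the pair.} Let $V$ be the Hilbert space
$X^2\times(X^1)^N$. With each $\theta=(\alpha,\psi)\in X^2\times(X^2)^N$
we associate the $H^2$-valued process
\[
\phi(t)=\int_0^t\alpha\,ds+\int_0^t\psi_l\,dw_l(s).
\]
For $U=(u,v)\in V$, define
\begin{align*}
\B(U,\theta)&=\E\int_0^T\bigl[(u,\Lambda\alpha)+(v_l,\Lambda\psi_l)
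-(F_K(u,v),\Lambda\phi)\bigr]dt,\\
\ell(\theta)&=\E(\Psi,\Lambda\phi(T))+\E\int_0^T(\xi,\Lambda\phi)\,dt,\\
\rho(\theta)^2&=\E\tn{\phi(T)}_1^2+\|(\phi,\psi)\|_V^2 .
\end{align*}
For fixed $\theta$, the functional $\B(\cdot,\theta)$ is bounded on $V$.
Hence $\B(U,\theta)=(U,R\theta)_V$ for a linear map $R$ with values in
$V$.

By (C),
$\E\tn{\phi(T)}_1^2=\E\int_0^T[2(\phi,\Lambda\alpha)+\tn{\psi}_1^2]\,dt$.
Taking $U=(\phi,\psi)$ and using Lemma \ref{coer} with $m=1$, we get
\[
2\B\bigl((\phi,\psi),\theta\bigr)
=\E\tn{\phi(T)}_1^2
+\E\int_0^T\bigl[\tn{\psi}_1^2-2(F_K(\phi,\psi),\Lambda\phi)\bigr]dt
\ge\kappa\rho(\theta)^2 .
\]
The left side is at most $2\rho(\theta)\|R\theta\|_V$, so
$\rho(\theta)\le2\kappa^{-1}\|R\theta\|_V$. Since $\Psi$ takes values in
$H^1$, we have $|(\Psi,\Lambda\phi(T))|\le\tn{\Psi}_1\tn{\phi(T)}_1$. It
follows that
\[
|\ell(\theta)|\le cM\rho(\theta)\le cM\|R\theta\|_V .
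\]
Thus $R\theta\mapsto\ell(\theta)$ is a well-defined linear functional on
the range of $R$, of norm at most $cM$. The Riesz theorem, applied in the
closure of this range, gives $(p,\chi)\in V$ such that
\begin{equation}\label{weak}
\|(p,\chi)\|_V\le cM,\qquad
\B\bigl((p,\chi),\theta\bigr)=\ell(\theta)\quad\text{for all }\theta .
\end{equation}

\medskip
{\it Step 2: the pair satisfies the equation.} Put
$G=F_K(p,\chi)+\xi$. Then $G\in X^0$ and $\|G\|_{X^0}\le cM$. Apply
(\ref{rep}) to the coordinates of $\eta=\Psi+\int_0^TG\,dt$ in an
orthonormal basis of $H^0$. By the It\^o isometry, this gives
$\tilde\chi\in(X^0)^N$ such that the $H^0$-valued process
\[
\tilde p(t)=\E\{\eta\,|\,\F_0\}-\int_0^tG\,ds
+\int_0^t\tilde\chi_l\,dw_l(s)
\]
satisfies $\tilde p(T)=\Psi$. Rule (C) for $\tilde p$ and $\Lambda\phi$
reads
\[
\E(\Psi,\Lambda\phi(T))
=\E\int_0^T\bigl[(\tilde p,\Lambda\alpha)+(\tilde\chi_l,\Lambda\psi_l)
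-(G,\Lambda\phi)\bigr]dt .
\]
The identity in (\ref{weak}) says the same with $(p,\chi)$ in place of
$(\tilde p,\tilde\chi)$. By (B), $\Lambda\alpha$ and $\Lambda\psi_l$ are
arbitrary elements of $X^0$. Hence $p=\tilde p$ and
$\chi_l=\tilde\chi_l$ in $X^0$. We choose $\tilde p$ as the
representative of $p$, and then (\ref{int}) holds.

By Lemma \ref{energy} with $m=1$, we have $p\in\CC^1$ and
\[
\|p\|_{\CC^1}^2\le c\|\Psi\|_{Z_T^1}^2+c\|G\|_{X^0}\|p\|_{X^2}\le cM^2 .
\]
So $(p,\chi)$ is a solution in $Y^2\times(X^1)^N$. The last estimate and
(\ref{weak}) give (\ref{2fe}).

\medskip
{\it Step 3: uniqueness.} Let $(p,\chi)\in Y^1\times(X^0)^N$ be a
solution with $\xi=0$ and $\Psi=0$. Lemmas \ref{energy} and \ref{coer}
with $m=0$ give
\[
0=\E\tn{p(0)}_m^2
+\E\int_0^T\bigl[\tn{\chi}_m^2-2(F_K(p,\chi),\Lambda^mp)\bigr]dt
\ge\kappa\,\E\int_0^T\bigl(\|p\|_{m+1}^2+\|\chi\|_m^2\bigr)dt .
\]
Hence $p=0$ and $\chi=0$. Theorem \ref{main} is proved. $\Box$

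\section{The proof of Theorem \ref{cont}}

In the case $m=1$ of Lemma \ref{coer}, Condition \ref{c2} served only to
estimate the two Jacobian terms in (\ref{key}). Fix $(t,\omega)$, let $a$
be one of the functions $b_{ij}$, $\beta_{lj}$, and put
\[
a^{(r)}(x)=\inf_{y\in D}\bigl(a(y)+r|x-y|\bigr),\qquad r>0 .
\]
This function is $r$-Lipschitz, $|a^{(r)}|\le L$, and
$0\le a-a^{(r)}\le\varpi(2L/r)$. Use Lemma \ref{jac} for $a^{(r)}$ and
the Cauchy--Schwarz inequality for $a-a^{(r)}$. The integral of the
Jacobian terms is then at most
\[
c\,\varpi(2L/r)\,S_1^2+c\,(L+r)\,S_1S_0
\]
in absolute value. Choose $r$ so that $c\,\varpi(2L/r)\le\kappa/4$. Then
(\ref{mu}), and hence (\ref{gar}) for $m=1$, hold with $\mu$ and $K$
depending on $\PP$ and $\varpi$. Steps 1 and 2 of Section \ref{proof}
apply without change. Step 3 with $m=1$ gives uniqueness in
$Y^2\times(X^1)^N$. $\Box$

\section*{References}
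\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Brezis, H., and Evans, L.C. (1979). A variational inequality approach to
the Bellman--Dirichlet equation for two elliptic operators. {\it Archive
for Rational Mechanics and Analysis} {\bf 71}, 1--13.

Da Prato, G., and Zabczyk, J. (1992). {\it Stochastic Equations in
Infinite Dimensions}. Cambridge University Press.

Dokuchaev, N. (2006). Backward parabolic Ito equations and second
fundamental inequality. arXiv:math/0606595. Numbering refers to the
revision of 26 July 2010.

Du, K., and Meng, Q. (2009). Notes on the Cauchy problem for backward
stochastic partial differential equations. arXiv:0911.0077.

Du, K., and Tang, S. (2012). Strong solution of backward stochastic
partial differential equations in $C^2$ domains. {\it Probability Theory
and Related Fields} {\bf 154}, 255--285. Numbering refers to
arXiv:1006.2185.

Evans, L.C. (2010). {\it Partial Differential Equations}, 2nd ed.
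American Mathematical Society.

Krylov, N.V., and Rozovskii, B.L. (1981). Stochastic evolution equations.
{\it Journal of Soviet Mathematics} {\bf 16}, 1233--1277.

Ladyzhenskaya, O.A. (1958). On integral estimates, convergence of
approximate methods, and solutions in functionals for linear elliptic
operators (in Russian). {\it Vestnik Leningradskogo Universiteta}
{\bf 13}, no.~7, 60--69.

Lions, J.-L. (1961). {\it \'Equations diff\'erentielles op\'erationnelles
et probl\`emes aux limites}. Springer.

L\"u, Q., and Zhang, X. (2013). Well-posedness of backward stochastic
differential equations with general filtration. {\it Journal of
Differential Equations} {\bf 254}, 3200--3227. arXiv:1010.0026.

Sobolevskii, P.E. (1957). On equations with operators forming an acute
angle (in Russian). {\it Doklady Akademii Nauk SSSR} {\bf 116}, 754--757.

\endgroup
\end{document}
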